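\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{On Huber's type theorems without conformal flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma and Qing showed that a conformal immersion of a complete manifold of dimension $n\ge5$ into the round sphere is an embedding omitting finitely many points, under integral and pointwise curvature conditions. We prove this for $K$-quasiconformal immersions in all dimensions $n\geq3$, so the metric need not be locally conformally flat. The only curvature assumption is $Ric^-\in L^{n/2,1}$. The number of omitted points is at most $2+C(n)K\|Ric^-\|_{L^{n/2,1}}^{n/2}$, which is optimal up to the constant. The proof rests on an inequality for the number of ends of an arbitrary complete manifold. We also show, in every dimension $n\ge 3$, that local conformal flatness cannot take the place of the immersion.
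\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to carry Huber's finiteness theorem beyond conformally flat geometry. Building on Cohn-Vossen \cite{CV35}, Huber \cite{Hu57} proved that a complete surface with $\int K^-<\infty$ is conformal to a closed surface with finitely many punctures. For a planar surface the number of punctures is at most $2+\frac1{2\pi}\int K^-$.

Several versions are known in higher dimensions. Chang, Qing and Yang \cite{CQY00} treated domains of $\Sp^4$ by means of the $Q$-curvature. For complete conformal metrics on domains of a closed manifold, Carron and Herzlich \cite{CH02} and Carron \cite{Car20} proved that the complement is finite under $Ric\in L^{n/2}$ and further conditions. Chen and Li \cite{CL22} removed the further conditions, and Tang \cite{Ta26} proved a converse when the scalar curvature is in $L^{n/2}$. The work closest to ours is that of Ma and Qing, who use the $n$-Laplace equation and need no upper integral bound on curvature. Let $Ric^-$ be the negative part of the lowest Ricci eigenvalue, and $R$ the scalar curvature. The Main Theorem of \cite{MQ22} says that, for $n\ge5$, a conformal immersion of a complete noncompact $(M^n,g)$ into $\Sp^n$ is an embedding with finite complement if $Ric\ge0$ outside a compact set, or if
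\begin{equation}\label{eq:MQ}
Ric^-\in L^1\cap L^\infty,\qquad R\in L^\infty,\qquad |\nabla R|\in L^\infty .
\end{equation}

These compactification theorems study the equation satisfied by a conformal factor over a smooth background. We work with geodesics instead, and the background enters only through one number. All manifolds are connected and without boundary. Writing $|\cdot|$ for volume, we measure negative curvature by the scale invariant Lorentz norm
\[
\cR(U)=\|Ric^-\|_{L^{n/2,1}(U)}^{n/2}
=\Big(\int_0^\infty\big|U\cap\{Ric^->\lambda\}\big|^{2/n}\,d\lambda\Big)^{n/2}.
\]
For $n=2$ this is $\int_UK^-$. It is finite if $Ric^-\in L^p\cap L^q$ with $p<\frac n2<q$. In particular it is finite under either hypothesis of Ma and Qing.

For compact $E,F\subset M$, let $\capa(E,F)$ be the infimum of $\int_M|\nabla\phi|^n$ over compactly supported Lipschitz functions with $\phi=1$ on $E$ and $\phi=0$ on $F$; it is $+\infty$ if $E\cap F\ne\emptyset$. Define
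\[
\theta(M)=\inf\max\{\capa(\alpha_1,\alpha_3),\capa(\alpha_2,\alpha_4)\}\in[0,\infty),
\]
where the infimum is over all closed curves divided into four consecutive arcs $\alpha_1,\dots,\alpha_4$. This conformal invariant is modelled on the modulus of a plane quadrilateral. It is positive for closed manifolds and their subdomains. Our first result is an inequality of Cohn-Vossen type.

\begin{theorem}\label{thm:ends}
Let $(M^n,g)$, $n\ge2$, be a complete manifold with $\theta(M)>0$ and $Ric^-\in L^{n/2,1}$. Then the number $N$ of its ends is finite. Moreover, either $N\le2$ or
\[
\theta(M)\,N\le C(n)\,\|Ric^-\|_{L^{n/2,1}}^{n/2}.
\]
\end{theorem}

A $C^1$ local diffeomorphism $\Phi$ between Riemannian $n$-manifolds is a \emph{$K$-quasiconformal immersion} if $|\det D\Phi|\le K|D\Phi(v)|^n$ for all unit vectors $v$. The case $K=1$ is that of conformal immersions. Theorem \ref{thm:ends} gives a finite point compactification.

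\begin{theorem}\label{thm:domain}
Let $(M^n,g)$ be complete with $Ric^-\in L^{n/2,1}$, and let $\Phi$ be a $K$-quasiconformal embedding of $M$ into a closed Riemannian manifold $X^n$. Then $X\setminus\Phi(M)$ has at most $2+C(n)K\cR(M)/\theta(X)$ points.
\end{theorem}

Together with the global homeomorphism theorem of Zorich and Gromov, this yields our improvement of the theorem of Ma and Qing.

\begin{maintheorem}
Let $(M^n,g)$, $n\ge3$, be complete and noncompact with $Ric^-\in L^{n/2,1}$, and let $\Phi:(M,g)\to\Sp^n$ be a $K$-quasiconformal immersion. Then $\Phi$ is an embedding, and
\begin{equation}\label{eq:main}
\#\big(\Sp^n\setminus\Phi(M)\big)\le2+C(n)\,K\,\|Ric^-\|_{L^{n/2,1}}^{n/2}.
\end{equation}
The same holds with $\Sp^n$ replaced by any closed simply connected Riemannian manifold $X^n$, with a constant depending on $X$.
\end{maintheorem}

Nothing is assumed on the Weyl tensor, on upper curvature bounds, or on the behavior of the conformal structure at the omitted set beyond bounded distortion. Up to the value of $C(n)$, which we do not determine, \eqref{eq:main} is attained for every $K$ and every number of points $N\ge 2$ (Example \ref{ex:K}). The space $L^{n/2,1}$ cannot be replaced by $L^{n/2,q}$ for any $q>1$ (Example \ref{ex:q}).

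Huber's theorem needs no immersion. The natural remaining question is therefore whether, in the theorem of Ma and Qing, local conformal flatness would suffice for the finiteness of the number of ends. The answer is no.

\begin{theorem}\label{thm:counter}
For every $n\ge3$ there is a complete locally conformally flat $n$-manifold with infinitely many ends, finite volume, and all covariant derivatives of the curvature tensor, of order zero and higher, bounded. In particular it satisfies \eqref{eq:MQ}.
\end{theorem}

So the assumption $\theta(M)>0$ in Theorem \ref{thm:ends} cannot be dropped, even for locally conformally flat metrics.

Section \ref{sec:pre} contains the tools on volume and capacity. In Section \ref{sec:ends} we prove Theorem \ref{thm:ends} in four steps, deduce Theorem \ref{thm:domain}, and give the two examples. Section \ref{sec:inj} contains the proofs of the Main Theorem and of Theorem \ref{thm:counter}.

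\section{Preliminaries and background}\label{sec:pre}

In Sections \ref{sec:pre} and \ref{sec:ends}, $(M^n,g)$ is complete. We write $\kappa=Ric^-$ and $\theta=\theta(M)$. The distance is $|xy|$, balls $B(x,r)$ are open, and $V(x,r)=r^{-n}|B(x,r)|$. The letters $c,C$ denote positive constants depending only on $n$.

\subsection{The Lorentz norm and volume comparison}

Volume comparison under integral Ricci bounds goes back to Gallot \cite{Gal88} and Petersen and Wei \cite{PW97}; see Carron \cite{Car20} for the critical exponent. We prove the form that we need by the same method of integrating along geodesics.

For a measure $\mu$ put $\cR[\mu]=\big(\int_0^\infty\mu\{\kappa>\lambda\}^{2/n}d\lambda\big)^{n/2}$. Minkowski's integral inequality in $L^{n/2}(d\xi)$ shows that
\begin{equation}\label{eq:super}
\int\mu_\xi\,d\xi\le\mu\quad\Longrightarrow\quad\int\cR[\mu_\xi]\,d\xi\le\cR[\mu].
\end{equation}
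In particular $\sum\cR(U_i)\le\cR(M)$ for disjoint sets $U_i$.

\begin{lemma}\label{lem:ode}
Let $J>0$ be a $C^2$ function on $(0,L)$ with $J(0^+)=0$ and $J''\le\kappa J$, where $\kappa\ge0$. Put $\mu=J^{n-1}dt$ and $e=(2^n\cR[\mu])^{1/(n-1)}$. Then
$J(t)/t\le J(s)/s+e$ for $0<s\le t<L$.
\end{lemma}

\begin{proof}
Put $a=J(s)/s$, and choose $s_0<s$ with $J'(s_0)=a$. It suffices to show that $J'\le a+e$ on $[s,L)$. Suppose $J'(t)=a+b$ with $b>0$ and $t\geq s$. Let $t_0\in(s_0,t)$ be the last time at which $J'=a+b/2$, so that $J'\ge b/2$ on $[t_0,t]$. For $E\subset[t_0,t]$ and $h>0$, splitting $E$ according to whether $J\le h$ gives
\[
\int_EJ\le h^2/b+h^{2-n}\mu(E).
\]
Taking $h^n=b\mu(E)$ we get $\int_EJ\le2b^{2/n-1}\mu(E)^{2/n}$. Hence
\[
\frac b2\le\int_{t_0}^t\kappa J=\int_0^\infty\!\!\int_{[t_0,t]\cap\{\kappa>\lambda\}}J\,dt'\,d\lambda\le2b^{2/n-1}\cR[\mu]^{2/n},
\]
which says that $b\le e$.
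\end{proof}

Let $Y\subset M$ be finite and $f=\dist(\cdot,Y)$. A \emph{segment from $Y$} is a unit speed geodesic $\beta$ with $f(\beta(t))=t$. The maximal segments are indexed by the unit vectors $\xi$ at the points of $Y$. Their interiors are disjoint and cover $M$ up to a null set. Write $dvol=J_\xi(t)^{n-1}dt\,d\xi$, with $J_\xi=0$ beyond the interior of the segment. The Riccati inequality gives $J_\xi''\le\kappa J_\xi$ on the interior. By Lemma \ref{lem:ode} and \eqref{eq:super}, for each $L\le\infty$ there is a function $e(\xi)\ge0$ with
\begin{equation}\label{eq:needle}
\frac{J_\xi(t)}t\le\frac{J_\xi(s)}s+e(\xi)\quad(0<s\le t<L),\qquad
\int e^{n-1}d\xi\le2^n\cR(\{f<L\}).
\end{equation}

\begin{lemma}\label{lem:vol}
\textup{(a)} For $s\le r$ we have $V(x,r)\le C\big(V(x,s)+\cR(B(x,r))\big)$.

\textup{(b)} Let $0<a<b\le a'<b'$, and let $D,U\subset M$ each be open or compact. Suppose that every minimizing geodesic $\beta$ from $p$ to a point of $D$ has length in $[a',b']$ and satisfies $\beta([a,b])\subset U$. Then
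\[
\Big(\frac{|D|}{b'-a'}\Big)^{\frac1{n-1}}\le\frac{b'}a\Big(\frac{|U|}{b-a}\Big)^{\frac1{n-1}}+b'\big(2^n\cR(B(p,b'))\big)^{\frac1{n-1}}.
\]
\end{lemma}

\begin{proof}
For (a), take $Y=\{x\}$, write $V(x,r)=\int\!\int_0^1\big(J_\xi(r\tau)/r\tau\big)^{n-1}\tau^{n-1}d\tau\,d\xi$, and apply \eqref{eq:needle} at the times $s\tau\le r\tau$. For (b), take $Y=\{p\}$, and let $\Xi$ be the set of segments whose interior meets $D$. By \eqref{eq:needle}, $J_\xi(t)\le(b'/a)J_\xi(s)+b'e(\xi)$ for $s\in(a,b)$ and $t\in(a',b')$. Take the $L^{n-1}$ norm over $\Xi\times(a,b)\times(a',b')$, with normalized measure on the two intervals.
\end{proof}

\subsection{$n$-capacity and $n$-parabolicity}

Recall that $M$ is \emph{$n$-parabolic} if, for each compact $E$, there are compactly supported Lipschitz functions equal to $1$ on $E$ with $\int|\nabla\phi|^n$ arbitrarily small.

\begin{lemma}\label{lem:par}
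If $\cR(M)<\infty$, then $M$ is $n$-parabolic.
\end{lemma}

\begin{proof}
Letting $s\to0$ in Lemma \ref{lem:vol}(a) shows that $V(x,r)$ is bounded. So the functions $\min\{1,(2-\log|x\,\cdot|/\log r)^+\}$ have $n$-energy $O((\log r)^{1-n})$ as $r\to\infty$.
\end{proof}

We quote two results. The first is the Loewner property of closed manifolds, a special case of \cite[Theorem 5.7]{HK98}.

\begin{theorem}\label{thm:loewner}
Let $X^n$ be a closed Riemannian manifold. There is a positive function $\psi$ on $(0,\infty)$ such that $\capa(E,F)\ge\psi(t)$ whenever $E,F\subset X$ are nondegenerate continua with $\dist(E,F)\le t\min\{\diam E,\diam F\}$.
\end{theorem}

\begin{theorem}[Zorich \cite{Zo00}, Gromov {\cite[6.30]{Gr99}}; see also \cite{HP04}]\label{thm:ZG}
For $n\ge3$, a quasiconformal immersion of an $n$-parabolic Riemannian $n$-manifold into a simply connected Riemannian $n$-manifold is injective.
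\end{theorem}

\subsection{Quadrilaterals and the four point inequality}

\begin{lemma}\label{lem:theta}
If $X$ is closed, then $\theta(X)>0$. If $\Phi:M\to X$ is a $K$-quasiconformal embedding, then $\theta(M)\ge\theta(X)/K$.
\end{lemma}

\begin{proof}
Among four consecutive arcs in $X$, let $\alpha_2$, say, have the least diameter. Then $\dist(\alpha_1,\alpha_3)\le\diam\alpha_2\le\min\{\diam\alpha_1,\diam\alpha_3\}$. So either these two arcs meet or $\capa(\alpha_1,\alpha_3)\ge\psi(1)$.

If $\phi$ has compact support in $M$, extend $\phi\circ\Phi^{-1}$ by zero. The distortion inequality gives
\begin{equation}\label{eq:energy}
\int_X|\nabla(\phi\circ\Phi^{-1})|^n\le K\int_M|\nabla\phi|^n ,
\end{equation}
and the second assertion follows.
\end{proof}

We use $\theta$ only through the next lemma. It says that a ball of small volume is hyperbolic in the sense of Gromov \cite{Gr87}, and so is close to a tree. Put $(y|z)_x=\frac12(|xy|+|xz|-|yz|)$.

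\begin{lemma}\label{lem:four}
If $|B(x,8r)|\le\theta\delta^n$, then any $q_1,\dots,q_4\in\bar B(x,2r)$ satisfy
\begin{equation}\label{eq:four}
|q_1q_3|+|q_2q_4|\le\max\{|q_1q_2|+|q_3q_4|,\ |q_2q_3|+|q_4q_1|\}+2\delta .
\end{equation}
Equivalently, $(q_1|q_3)_{q_4}\ge\min\{(q_1|q_2)_{q_4},(q_2|q_3)_{q_4}\}-\delta$.
\end{lemma}

\begin{proof}
Join the points cyclically by minimizing geodesics $\alpha_1,\dots,\alpha_4$. These lie in $\bar B(x,4r)$. Let $\delta'\le4r$ be the smaller of the distances between opposite sides. If $\delta'>\delta$, then the test functions $(1-\dist(\cdot,\alpha_i)/\delta')^+$, $i=1,2$, show that both capacities are at most $|B(x,8r)|/\delta'^n<\theta$. This is impossible. So two opposite sides come within distance $\delta$, and \eqref{eq:four} follows from the triangle inequality.
\end{proof}

\section{Finiteness of ends and finite point compactifications}\label{sec:ends}

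Throughout the first two subsections we assume $\theta>0$ and $\cR(M)<\infty$. The use of volume comparison to count ends is classical; see Cai \cite{Cai91} and Liu \cite{Liu92}. Here the error term in Lemma \ref{lem:vol} is additive, so the lemma says nothing about balls with a very small volume ratio. We get around this by following a branching down to the scale where the ratio is comparable to $\theta$.

\subsection{Branching requires volume or negative curvature}

Fix $h=h(n)\in(0,\frac1{10})$ with $\big(\frac{1+2h}{1-2h}\big)^{n-1}\le\frac54$, and put $\sigma=h/100$ and $\eta=1/100$.

We call $(x,r)$ a \emph{fork} if there are three points at distance $r$ from $x$ whose mutual distances are at least $\eta r$. We call $(x,r)$ a \emph{thin tripod} if $|B(x,8r)|\le\theta(\sigma r)^n$ and there are points $p_1,p_2,p_3$ with
\[
|xp_i|=r,\qquad (p_i|p_k)_x\le\sigma r\quad(i\ne k).
\]
A thin tripod is a fork.

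\begin{lemma}\label{lem:tripod}
If $(x,r)$ is a thin tripod, then $V(x,8r)\le C\,\cR(B(x,10r))$.
\end{lemma}

\begin{proof}
Scale so that $r=1$. Then Lemma \ref{lem:four} holds on $\bar B(x,2)$ with $\delta=\sigma$. Put
\[
U_i=\{y:\ |xy|\le2h,\ (y|p_i)_x\ge h\}.
\]
Points of $U_i$ satisfy $|xy|\ge h$. If $y\in U_i$ and $k\ne i$, then
$\min\{h,(y|p_k)_x\}\le(p_i|p_k)_x+\sigma\le2\sigma$, so $(y|p_k)_x\le2\sigma$. In particular the $U_i$ are disjoint. Number them so that $U_1$ has the least volume.

Let $\beta$ be a minimizing geodesic from $p_1$ to $y\in U_2\cup U_3$. Its length $1+|xy|-2(y|p_1)_x$ lies in $[1+h-4\sigma,1+2h]$. Let $z=\beta(1-s)$ with $h\le s\le2h-2\sigma$. Then $|xz|\ge s$, and so $(z|p_1)_x=\frac12(|xz|+s)\ge h$. Applying \eqref{eq:four} to $x,p_1,z,y$ gives
\[
|xz|\le\max\{s,\ 2(y|p_1)_x-s\}+2\sigma=s+2\sigma\le2h .
\]
Thus $z\in U_1$.

Now apply Lemma \ref{lem:vol}(b) with $p=p_1$, $D=U_2\cup U_3$, $U=U_1$ and
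\[
[a,b]=[1-2h+2\sigma,1-h],\qquad[a',b']=[1+h-4\sigma,1+2h].
\]
Since $\frac54\cdot\frac{h+4\sigma}{h-2\sigma}<\frac32$, we obtain
\[
(2|U_1|)^{\frac1{n-1}}\le(\tfrac32|U_1|)^{\frac1{n-1}}+C\,\cR(B(x,3))^{\frac1{n-1}}.
\]
Hence $|U_1|\le C\cR(B(x,3))$. Let $z_1$ be the point at distance $3h/2$ from $x$ on a minimizing geodesic to $p_1$. Then $B(z_1,h/2)\subset U_1$, and Lemma \ref{lem:vol}(a) gives
\[
|B(x,8)|\le|B(z_1,9)|\le C\big(|U_1|+\cR(B(x,10))\big)\le C\,\cR(B(x,10)).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:descent}
Let $(x,r)$ be a fork and $\ell=\eta r/4$. If $|B(x,8r)|\le\theta(\sigma\ell)^n$, then there is a thin tripod $(x',\ell)$ with $B(x',10\ell)\subset B(x,8r)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:four} holds on $\bar B(x,2r)$ with $\delta=\sigma\ell$. Let $p_1,p_2,p_3$ be the points of the fork, and define $a_1,a_2,a_3$ by $|p_ip_k|=a_i+a_k$. Since the $p_i$ are equidistant from $x$, inequality \eqref{eq:four} gives $|p_2p_3|\le\max\{|p_1p_2|,|p_1p_3|\}+2\delta$. Hence $a_1\ge\eta r/2-\delta\ge\ell$. The same holds for $a_2$ and $a_3$.

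Let $x'$ be the point of a minimizing geodesic from $p_1$ to $p_2$ with $|x'p_1|=a_1$ and $|x'p_2|=a_2$. It lies in $\bar B(x,2r)$. The triangle inequality and \eqref{eq:four} give $a_3\le|x'p_3|\le a_3+2\delta$. Thus $|x'p_i|\ge\ell$ and $(p_i|p_k)_{x'}\le\delta$ for $i\ne k$. Moving each $p_i$ along a minimizing geodesic towards $x'$, until its distance is $\ell$, does not increase these products. Finally $B(x',10\ell)\subset B(x,8r)$, so $|B(x',8\ell)|\le\theta(\sigma\ell)^n$.
\end{proof}

\begin{proposition}\label{prop:fork}
If $(x,r)$ is a fork, then $\theta\le C\big(V(x,8r)+\cR(B(x,8r))\big)$.
\end{proposition}

\begin{proof}
If the volume hypothesis of Lemma \ref{lem:descent} fails, then $\theta\le CV(x,8r)$. Otherwise apply that lemma repeatedly, for as long as its hypothesis holds. We get thin tripods $(x_k,r_k)$ with $r_k=(\eta/4)^kr$ and $B(x_k,10r_k)\subset B(x,8r)$.

The process stops. Indeed, small balls centered in the compact set $\bar B(x,8r)$ are nearly Euclidean, and among three Euclidean unit vectors two are at distance at most $\sqrt3$. So for small $r_k$ one of the three products exceeds $r_k/10>\sigma r_k$.

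At the last tripod the volume hypothesis fails. Hence, by Lemma \ref{lem:tripod},
\[
\theta\le CV(x_k,8r_k)\le C\,\cR(B(x_k,10r_k))\le C\,\cR(B(x,8r)).\qedhere
\]
\end{proof}

Combining this with Lemma \ref{lem:vol}(a) at a nearby center gives the form that we use.

\begin{corollary}\label{cor:fork}
There is $C_1=C_1(n)$ such that, if $(x,r)$ is a fork, $|xz|\le2r$ and $0<s\le10r$, then
\[
\max\{\theta,V(z,10r)\}\le C_1\big(V(z,s)+\cR(B(z,10r))\big).
\]
\end{corollary}

\subsection{Counting the ends}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
Let $Q$ be compact, and let $E_1,\dots,E_N$ be distinct unbounded components of $M\setminus Q$, with $3\le N<\infty$. We must show that $\theta N\le C\cR(M)$. Call a ball \emph{costly} if
\[
\cR(B(x,r))\ge\varepsilon\max\{\theta,V(x,r)\}.
\]
Here $\varepsilon=1/(2\max\{C_1,C_2\})$, and $C_2=C_2(n)$ is the constant found in Step 1. By Corollary \ref{cor:fork},
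\begin{equation}\label{eq:thick}
\begin{gathered}
\text{if $(x,r)$ is a fork, $|xz|\le2r$, and $B(z,10r)$ is not costly,}\\
\text{then $V(z,s)\ge\theta/(2C_1)$ for all $s\le10r$.}
\end{gathered}
\end{equation}

For each nonempty finite set $Y$ and each $i$ there is an infinite segment from $Y$ that eventually lies in $E_i$. It is obtained as a limit of segments ending at points that diverge in $E_i$.

\smallskip\noindent\textbf{Step 1.} \emph{Costly balls exist.}
Choose $B(o,r_0)\supset Q$ and rays $\beta_1,\beta_2,\beta_3$ from $o$ that eventually lie in $E_1,E_2,E_3$. For large $T$ the points $\beta_i(T)$ have mutual distances at least $2T-2r_0$, so $(o,T)$ is a fork. Put $p=\beta_1(T)$, $z=\beta_2(T)$ and $D=B(z,T/2)\subset E_2$.

A minimizing geodesic from $p$ to a point of $D$ crosses $Q$ at a time within $r_0$ of $T$. Its length lies in $[T+1,3T]$, and during $[T,T+1]$ it stays in $U=B(o,2r_0+1)$. Lemma \ref{lem:vol}(b) gives $V(z,T/2)\le C\cR(B(z,10T))+O(T^{1-n})$. By Corollary \ref{cor:fork},
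\[
\max\{\theta,V(z,10T)\}\le C_2\,\cR(B(z,10T))+O(T^{1-n}).
\]
Since $\theta>0$, the ball $B(z,10T)$ is costly for large $T$.

\smallskip\noindent\textbf{Step 2.} \emph{A finite set that locates the costly balls.}
By dominated convergence there is a compact set whose complement has $\cR<\varepsilon\theta$. Every costly ball meets this set, so the radii of costly balls are bounded below.

Choose costly balls $B_j=B(y_j,\rho_j)$ one after another. Each is disjoint from the earlier ones, and has radius at most twice the infimum of the radii of costly balls with that property. By \eqref{eq:super} the selection ends after some number $k\ge1$ of steps, and
\begin{equation}\label{eq:budget}
\sum_{j=1}^k\max\{\theta,V(y_j,\rho_j)\}\le\cR(M)/\varepsilon .
\end{equation}
Every costly ball $B(x,r)$ meets some $B_j$, and the first one that it meets has $\rho_j\le2r$. Therefore
\begin{equation}\label{eq:cheap}
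B(x,r)\text{ is not costly if }\ 3r\le\max\{|xy_j|,\rho_j\}\ \text{ for all }j .
\end{equation}
Put $Y=\{y_1,\dots,y_k\}$, $f=\dist(\cdot,Y)$ and $\tau_j=\rho_j/100$. From now on all segments are segments from $Y$.

\smallskip\noindent\textbf{Step 3.} \emph{A ball for each end.}
Let $\gamma_i$ be an infinite segment that eventually lies in $E_i$, and let $y_{j(i)}$ be its starting point. Fix $T>\max_j\rho_j$ so large that
\begin{equation}\label{eq:apart}
|\gamma_i(T)\gamma_{i'}(T)|\ge T\qquad(i\ne i').
\end{equation}
Let $t_i$ be the largest $t\in[\tau_{j(i)},T]$ for which there is a point $y$ with
\begin{equation}\label{eq:witness}
f(y)=t,\qquad\eta t\le|y\gamma_i(t)|\le2\eta t .
\end{equation}
If there is no such $t$, put $t_i=\tau_{j(i)}$ and call $i$ \emph{exceptional}.

For any segment $\beta$, the continuous function $|\beta(t)\gamma_i(t)|/t$ takes no value in $[\eta,2\eta]$ on $(t_i,T]$. This gives the following persistence property.

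\smallskip
(P) \emph{Let $\lambda\in\{\eta,2\eta\}$. If $|\beta(t)\gamma_i(t)|<\lambda t$ at some time $t\in[t_i,T]$, then the same inequality holds at all later times $t\le T$ for which $\beta(t)$ is defined.}
\smallskip

Define
\[
z_i=\gamma_i\big((1+\eta/8)t_i\big),\qquad D_i=B(z_i,\eta t_i/8).
\]
On $D_i$ we have $t_i<f<(1+\eta/4)t_i$.

\emph{No segment meets two of the balls $D_i$.} Suppose that $\beta$ meets $D_i$ and $D_{i'}$, where $i\neq i'$ and $t_i\le t_{i'}$. The triangle inequality gives
\[
|\beta(t_i)\gamma_i(t_i)|<\eta t_i/2,\qquad|\beta(t_{i'})\gamma_{i'}(t_{i'})|<\eta t_{i'}/2 .
\]
By (P), $|\beta(t_{i'})\gamma_i(t_{i'})|<\eta t_{i'}$. Hence $|\gamma_{i'}(t_{i'})\gamma_i(t_{i'})|<2\eta t_{i'}$. Applying (P) to the segment $\gamma_{i'}$ contradicts \eqref{eq:apart}.

\emph{All but at most $2k$ of the indices $i$ satisfy}
\begin{equation}\label{eq:big}
|D_i|\ge c\,\theta\,t_i^n .
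\end{equation}
Suppose first that $i$ is not exceptional. Take $y$ as in \eqref{eq:witness} at time $t_i$, and put $r=|y\gamma_i(t_i)|$. Since $f$ is $1$-Lipschitz, the points $y$ and $\gamma_i(t_i\pm r)$ have mutual distances at least $r$. So $(\gamma_i(t_i),r)$ is a fork. As $30r\le t_i\le f(z_i)$, the ball $B(z_i,10r)$ is not costly, by \eqref{eq:cheap}. Now \eqref{eq:thick} gives \eqref{eq:big}.

Suppose next that at least three exceptional indices have $j(i)=j$. By (P) and \eqref{eq:apart}, the corresponding points $\gamma_i(\tau_j)$ have mutual distances at least $\eta\tau_j$. So $(y_j,\tau_j)$ is a fork. For each such $i$ we have $|z_iy_j|\le2\tau_j$, and for $l\ne j$ we have $|z_iy_l|\ge\rho_j-2\tau_j$ because $y_l\notin B_j$. By \eqref{eq:cheap} the ball $B(z_i,10\tau_j)$ is not costly, and \eqref{eq:thick} again gives \eqref{eq:big}. This leaves at most two indices for each $j$.

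\smallskip\noindent\textbf{Step 4.} \emph{The count.}
Use \eqref{eq:needle} for $Y$ with $L=\infty$. For a unit vector $\xi$ at $y_j$ put
\[
w(\xi)=e(\xi)+\inf_{0<s\le\tau_j}J_\xi(s)/s .
\]
Then $J_\xi(t)\le t\,w(\xi)$ for $t\ge\tau_j$. The integral of $(\inf_sJ_\xi(s)/s)^{n-1}$ over the unit vectors at $y_j$ is at most $nV(y_j,\tau_j)\le CV(y_j,\rho_j)$. So by \eqref{eq:needle} and \eqref{eq:budget},
\begin{equation}\label{eq:total}
\int w^{n-1}d\xi\le C\,\cR(M).
\end{equation}

Let $\Xi_i$ be the set of $\xi$ whose segment meets $D_i$. These sets are disjoint by Step 3. If a segment from $y_j$ is in $D_i$ at time $t$, then $t_i<t<2t_i$. Moreover $t\ge\tau_j$. This is clear if $j=j(i)$, and otherwise $\rho_j\le|y_jy_{j(i)}|\le3t$. Therefore
\[
|D_i|\le\int_{\Xi_i}\int_{t_i}^{2t_i}(tw)^{n-1}dt\,d\xi\le Ct_i^n\int_{\Xi_i}w^{n-1}d\xi .
\]
Summing over the indices that satisfy \eqref{eq:big} and using \eqref{eq:total}, we get $(N-2k)\theta\le C\cR(M)$. By \eqref{eq:budget} also $k\theta\le C\cR(M)$. This proves the theorem.
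\end{proof}

\subsection{Domains in a closed manifold}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
Put $\Omega=\Phi(M)$ and $S=X\setminus\Omega$. Let $E\subset\Omega$ be a small closed ball. By Lemma \ref{lem:par} and \eqref{eq:energy}, $\capa(E,F)=0$ in $X$ for every compact $F\subset S$. By Theorem \ref{thm:loewner}, the compact set $S$ is totally disconnected. In particular it has empty interior.

If $S$ has at least $N$ points, it can therefore be covered by $N$ disjoint open sets $W_i$, each of which meets $S$. The set $Q=X\setminus\bigcup W_i$ is a compact subset of $\Omega$. Each $W_i\cap\Omega$ contains a path tending to a point of $S$, and hence contains a component of $\Omega\setminus Q$ that is not relatively compact in $\Omega$. So $M$ has at least $N$ ends. Now apply Theorem \ref{thm:ends} and Lemma \ref{lem:theta}.
\end{proof}

We close this section with two examples, in which $n\ge3$.

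\begin{example}\label{ex:K}
\emph{For all $N\ge2$ and $K\ge1$ there is a complete $M$ with a $K$-quasiconformal embedding into $\Sp^n$ that omits exactly $N$ points, and with $K\cR(M)\le C(N-2)$.}

Start with the cylinder $|x|^{-2}|dx|^2$ on $\R^n\setminus\{0\}$, where $\R^n=\mathbb C\times\R^{n-2}$. Fix a unit vector $x_0\in\{0\}\times\R^{n-2}$, and remove the points $x_k=e^kx_0$, $1\le k\le N-2$. In the ball $|x-x_k|<|x_k|/10$, interpolate the conformal factor to that of the cylinder $|x-x_k|^{-2}|dx|^2$, using a fixed cutoff function of $|x-x_k|/|x_k|$. The resulting complete metric is cylindrical outside $N-2$ compact transition regions, all isometric to one fixed region. It is invariant under rotations of $\mathbb C$, and has the form $g_0=g'+u^2d\phi^2$, where $g'$ is conformal to the flat metric of a half space.

Choose a smooth concave function $F$ on $[0,\infty)$ with $F(s)=s$ near $0$, $1/K\le F'\le1$ and $F(s)\le(s+1)/K$. Put $g=g'+F(u)^2d\phi^2$. This metric is smooth and complete. The identity map to $g_0$ stretches one direction, by the factor $u/F(u)\in[1,K]$, so it is $K$-quasiconformal. With $\lambda=uF'(u)/F(u)\in[0,1]$, concavity gives $-\nabla^2F(u)/F(u)\ge-\lambda\nabla^2u/u$. By the warped product formulas, in corresponding orthonormal frames,
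\[
Ric_g\ge\lambda\,Ric_{g_0}+(1-\lambda)(Ric_{g'}\oplus0).
\]
Outside the transition regions $g'$ is the product of a line and a hemisphere, so $Ric_g\ge0$ there. Each transition region has $Ric_g\ge-C$ and $g$-volume at most $C/K$. Hence $\cR(M)\le C(N-2)/K$.
\end{example}

\begin{example}\label{ex:q}
\emph{There is a complete conformal metric on the complement of an infinite discrete subset of $\R^n$ with $Ric^-\in L^{n/2,q}$ for every $q>1$.}

We use necks of Gallot's type \cite{Gal88}, as was done for $L^{n/2}$ in \cite{MQ22} and \cite{Car20}. Fix a smooth $\Psi$ with $0\le\Psi'\le1$, $\Psi(s)=s$ for $s\le\frac12$, and $\Psi=1$ for $s\ge2$. For $1/\epsilon\in\mathbb N$, solve
\[
bb''=\epsilon\Psi'(2\epsilon\log b),\qquad b(0)=1,\quad b'(0)=0 .
\]
Then $b'^2=\Psi(2\epsilon\log b)\le1$. The metric $dt^2+b^2g_{\Sp^{n-1}}$ is Euclidean where $b\ge e^{1/\epsilon}$, and has $\kappa\le(n-1)\epsilon b^{-2}$. For $1\le l\le1/\epsilon$, the set $\{b\le e^l\}$ has volume at most $Ce^{nl}(\epsilon l)^{-1/2}$. So for $1<q<n$,
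\[
\int_0^\infty\big(\lambda|\{\kappa>\lambda\}|^{2/n}\big)^q\frac{d\lambda}\lambda
\le C_q\sum_{l=1}^{1/\epsilon}\epsilon^q(\epsilon l)^{-q/n}\le C_q\,\epsilon^{q-1}.
\]
Take a locally finite family of disjoint balls of radii $e^{1/\epsilon}$ in $\R^n$, with $\epsilon=2^{-k}$, $k\geq 1$. Replace each by the corresponding neck together with its other Euclidean end. Each inserted piece is conformal to the punctured ball, and the $L^{n/2,q}$ norms are summable. The range $q\geq n$ follows by inclusion.
\end{example}

\section{Injectivity and the role of the immersion}\label{sec:inj}

\subsection{Injectivity of quasiconformal immersions}

\begin{proof}[Proof of the Main Theorem]
Let the target $X$ be closed and simply connected. By Lemma \ref{lem:par}, $M$ is $n$-parabolic. By Theorem \ref{thm:ZG}, $\Phi$ is injective, and hence is an embedding. Theorem \ref{thm:domain} then gives \eqref{eq:main} with the constant $C(n)/\theta(X)$. For $X=\Sp^n$ this depends only on $n$.
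\end{proof}

\subsection{Conformally flat manifolds with infinitely many ends}

We now prove Theorem \ref{thm:counter}. The construction is a conformally flat version of the collapsing examples of finite volume of Cheeger and Gromov \cite{CG85}. Flat conformal structures on three-dimensional graph manifolds were built from Seifert pieces by Kapovich \cite{Ka93}, and cutting and pasting along thrice-punctured spheres is due to Adams \cite{Ad85}.

Write $n=2m+d-3$ with $m\ge2$ and $d\in\{2,3\}$. Let $Z=\Sp^{2m-1}\subset\mathbb C^m$ if $d=2$, and $Z=\R\times\Sp^{2m-1}$ if $d=3$, with $t$ the coordinate on $\R$. Putting $z_j=e^{i\phi}\tanh s$, we have on $\{|z_j|<1\}$
\begin{equation}\label{eq:model}
\frac{g_Z}{1-|z_j|^2}=\big(ds^2+\sinh^2\!s\,d\phi^2+\cosh^2\!s\,dt^2\big)+g_{\Sp^{2m-3}},
\end{equation}
where the $dt^2$ term is absent if $d=2$. The right side is $\Hy^d\times\Sp^{2m-3}$, which is therefore locally conformally flat.

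\begin{lemma}\label{lem:base}
There are a constant $A$ and a complete hyperbolic $(d-1)$-manifold $F$ such that, for all large integers $q$, there is a complete hyperbolic $d$-orbifold $O_q$ with the following properties.
\begin{enumerate}
\item It has volume at most $A$, and at least one cusp.
\item Its singular set $\Sigma$ has cone angle $2\pi/q$ and an embedded tube of radius $3$. If $d=2$, it is a point. If $d=3$, it is a closed geodesic of length $\ell_q\le1$, with a longitude that acts as a pure translation.
\item It contains a two-sided, nonseparating, totally geodesic copy of $F$ that misses the tube.
\item There is a homomorphism $\lambda:\pi_1(O_q\setminus\Sigma)\to\mathbb Z$ that sends the meridian to $1$, and kills $\pi_1F$ and, if $d=3$, the longitude.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=2$. Take two hyperbolic pairs of pants, each with two geodesic boundary curves of length $1$. In place of the third boundary curve, one has a cusp and the other a cone point of angle $2\pi/q$. Glue them along both curves, and let $F$ be one of the curves. As $q\to\infty$ the cone point tends to a cusp, which gives the tube. The first homology of the twice-punctured torus $O_q\setminus\Sigma$ has a basis containing $F$ and the meridian, which gives $\lambda$.

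Let $d=3$. Draw the Borromean rings as ellipses in the three coordinate planes, and let $\Sigma$ be one of them. The planes cut $\Sp^3$ into eight combinatorial cubes. By Andreev's theorem we can realize the cube in $\Hy^3$ with the edge on $\Sigma$ of angle $\pi/q$, the edges on the other two rings shrunk to ideal vertices, and all other angles right. The eight copies form the orbifold Dehn filling $O_q$ along $\Sigma$; see \cite[Chapters 5 and 13]{Th}. By Thurston's Dehn filling theorem the volumes are bounded, $\ell_q\to0$, and the tube radius tends to infinity.

The coordinate planes are totally geodesic, so the longitude of $\Sigma$ lying in its plane acts as a pure translation. Let $F$ be the planar disc that is bounded by one of the other two rings and pierced twice by the third. It is a thrice-punctured sphere, so its metric does not depend on $q$. A meridian of its boundary ring crosses it once. It misses the tube, since it misses $\Sigma$ and its plane meets the tube only in meridian discs. Take $\lambda$ to be the linking number with $\Sigma$.
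\end{proof}

If $q=pk$, let $O_{q,k}$ be the $k$-fold cyclic cover of $O_q$ branched along $\Sigma$, defined by $\lambda$ modulo $k$. It has volume at most $kA$, cone angle $2\pi/p$, and the same length $\ell_q$. It has properties (3) and (4), with a lift of $F$ and the homomorphism $\lambda/k$. The lift is nonseparating because some loop with $\lambda=0$ crosses $F$ exactly once.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\textbf{Step 1.} \emph{The groups.}
Let $p$ be large with all prime factors greater than $m$, and let $k$ be a prime not dividing $p$. Let $G$ be a cyclic group of order $p$ of diagonal unitary matrices acting freely on $\Sp^{2m-3}$. Write its generator as $(\zeta^{w_2},\dots,\zeta^{w_m})$, where $\zeta=e^{2\pi i/p}$ and the $w_l$ are prime to $p$. With $\omega=e^{2\pi i/k}$, let $\Gamma\subset U(1)^m$ be generated by
\[
(1,\zeta^{w_2},\dots,\zeta^{w_m}),\qquad(\zeta,\zeta^{2w_2},\dots,\zeta^{mw_m}),\qquad(\omega,1,\omega,\dots,\omega).
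\]
The differences of $2,\dots,m$ are units modulo $p$. It follows that $|\Gamma|=p^2k$, and that no element other than the identity has two entries equal to $1$.

Let $\Gamma_j$ be the subgroup fixing $z_j$. It acts freely on the sphere $\{z_j=0\}=\Sp^{2m-3}$, with quotient a lens space $L_j$. The group $\Gamma/\Gamma_j$ acts isometrically on $L_j$, and it rotates $z_j$ faithfully, with some order $q_j$. We have $\Gamma_1=G$ and
\[
|\Gamma_2|=pk,\quad q_2=p,\qquad\qquad|\Gamma_j|=p,\quad q_j=pk\quad(j\ne2).
\]
The group $\Gamma_2$ is cyclic, since it acts faithfully on one coordinate. So it can serve as the group $G$ in a further step.

\smallskip\noindent\textbf{Step 2.} \emph{A block.}
The collars $\{\tanh1\le|z_j|\le\tanh2\}$ are disjoint, because $2\tanh^21>1$. Fix once and for all a smooth $U(1)^m$-invariant function $\chi$ on $\Sp^{2m-1}$ with $e^{-2\chi}=1-|z_j|^2$ on the $j$th collar. Let $W$ be the quotient of
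\[
\big(\{|z_j|<\tanh2\text{ for all }j\},\ e^{2\chi}g_Z\big)
\]
by $\Gamma$ and, if $d=3$, by the translation $t\mapsto t+\ell_{pk}$. The action is free, since each point of this set has two nonzero coordinates.

By \eqref{eq:model}, the $j$th open collar of $W$ is a flat $L_j$-bundle over the part $1<s<2$ of a hyperbolic tube with cone angle $2\pi/q_j$. Its monodromy is a generator of $\Gamma/\Gamma_j$ along the meridian, and is trivial along the longitude. This tube is the one in $O_{pk}$ if $j\ne2$, and the one in $O_{pk,k}$ if $j=2$. By property (4), the bundle extends to a flat $L_j$-bundle $P_j$ over the complement of the closed tube of radius $1$. Give $P_j$ the local product metric, and glue it to $W$ along the collar.

The result is a complete locally conformally flat manifold, which we call a block. Each $P_j$ has volume at most $C/p$; for $j=2$ the factor $k$ in the volume of the base cancels against $|\Gamma_2|=pk$. The same bound holds for $W$. So the block has volume at most $C/p$.

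\smallskip\noindent\textbf{Step 3.} \emph{A chain of blocks.}
Start with a large prime $p_1$, and let $G_1$ be the group of scalar matrices of order $p_1$. Given $(p_i,G_i)$, choose a new prime $k_i>m$ and build the $i$th block. Put $p_{i+1}=p_ik_i$, and let $G_{i+1}$ be the group $\Gamma_2$ of that block.

The piece $P_2$ of block $i$ and the piece $P_1$ of block $i+1$ have the same fiber $L=\Sp^{2m-3}/G_{i+1}$. By (3) and (4), each contains a two-sided, nonseparating, totally geodesic copy of $F\times L$ with a product collar over a neighborhood of $F$. Cut both pieces along these hypersurfaces and reglue crosswise. Doing so for all $i$ gives a connected manifold $M$, which is locally isometric to $\Hy^d\times\Sp^{2m-3}$ along the seams.

When $d=3$ the seams run into cusps, and these remain complete. Indeed, $F$ cuts the horospherical tori into flat annuli, each bounded by two horocycles of $F$ of equal length. The annuli with one fixed small boundary length reassemble into closed horospherical surfaces. Since crossing a collar takes length at least $1$, the manifold $M$ is complete.

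It is locally isometric to one of the two fixed models $\Hy^d\times\Sp^{2m-3}$ and $(Z,e^{2\chi}g_Z)$. Hence it is locally conformally flat, and its curvature and all derivatives of the curvature are bounded. Its volume is at most $C\sum1/p_i<\infty$. Finally, each reglued pair of pieces has compact boundary and contains a cusp. So $M$ has infinitely many ends.
\end{proof}

\end{document}
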